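\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Recognizing non-degenerate potentials]{Recognizing non-degenerate potentials is undecidable}
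\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebra of global dimension two determines a quiver with potential, which is non-degenerate if the algebra is tilted. We show that in general no algorithm decides non-degeneracy, even for potentials of degree four on one fixed quiver. In fact, the sets of integers at which a polynomial family of potentials can degenerate are precisely the recursively enumerable sets. We also construct a polynomial family whose members are non-degenerate exactly at the transcendental values of the parameter.
\end{abstract}

\maketitle

\section{Introduction}

Quivers with potential were introduced in \cite{DWZ1} in order to lift the quiver mutation of Fomin and Zelevinsky \cite{FZ} to algebras and their representations. The two mutations agree as long as no 2-cycles appear. A potential is called \emph{non-degenerate} if no sequence of mutations produces a 2-cycle. This is the hypothesis under which the representation theory models a cluster algebra (see \cite{DWZ2}).

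The first examples come from tilted algebras (see Section~\ref{section_background} for definitions). Their relation extensions are the cluster-tilted algebras (\cite{ABS}), whose quivers obey the mutation rule (\cite{BMR}) and carry non-degenerate potentials (\cite{BIRSm}). Bertani-{\O}kland, Oppermann and Wr{\aa}lsen \cite{BOW} gave an algorithm which recovers all tilted algebras with a given relation extension by 2-APR tilting. They observed that their description of these tilts holds for every algebra of global dimension two, and mutation of potentials became a tool for comparing such algebras in \cite{AO}. One would therefore like to recognize those algebras of global dimension two, and more generally those potentials, for which mutation works as it does for cluster-tilted algebras.

Over an uncountable field, every quiver without loops and 2-cycles has a non-degenerate potential (\cite[7.4]{DWZ1}). The proof avoids countably many hypersurfaces, and says nothing about a given potential. Rigid potentials are non-degenerate (\cite[8.2]{DWZ1}), and much is known for quivers coming from surfaces (\cite{L,GLS}). To our knowledge it has been open whether there is a general test.

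In this paper we show that there is none. We work over a field $\bK$ of characteristic zero. Our main result (Theorem~\ref{theorem.main}) is that \emph{for every recursively enumerable set $S\subseteq\bZ$ there are a quiver and a potential $W(t)$ of degree at most four, with coefficients in $\bZ[t]$, such that the integers $t$ for which $W(t)$ is degenerate are exactly the elements of $S$}. It follows that non-degeneracy is undecidable on a fixed quiver, already for the potentials associated with triangular algebras of global dimension two. By the same method we find a family $W(t)$ which is \emph{degenerate at every algebraic number and non-degenerate at every transcendental one} (Theorem~\ref{theorem.transcendental}).

The proof has two main steps.

First we solve the non-degeneracy problem completely for a family of potentials $W_\lambda$, depending on a vector $\lambda$ and on auxiliary coefficients. Certain pairs of mutations act on $\lambda$ by reflections. For Cartan matrices this phenomenon is known from the work of Cachazo, Fiol, Intriligator, Katz and Vafa \cite{CFIKV}; compare also the reflection functors of \cite{CBH} and the Weyl group actions of \cite{IIO}. In our family the role of the Cartan matrix is played by a matrix with \emph{arbitrary} non-zero entries off the diagonal. We control all other mutation sequences by means of the forks of Warkentin \cite{W} and Ervin \cite{E}. The outcome is that $W_\lambda$ is non-degenerate if and only if the orbit of $\lambda$ avoids the coordinate hyperplanes.

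Second we show that such reflections can simulate any finitely generated linear group, while all words which are not part of the simulation stay away from the coordinate hyperplanes. We apply this to the groups used by Mihailova \cite{M} to encode the word problem.

Other decision problems in this area have been treated recently. Mutation-acyclicity is decidable for quivers with four vertices (\cite{AHJL}), and quasi-isomorphism of semifree dg algebras is undecidable (\cite{MR}). Our arguments are independent of these.

The paper is organized in the following way.

Section~\ref{section_background} collects the facts we need about quivers with potential.

Sections~\ref{section_reflections} and \ref{section_forks} contain the first step, and Section~\ref{section_groups} the second.

In Section~\ref{section_decision} we prove the main theorem, and in Section~\ref{section_transcendental} we treat algebraic and transcendental parameters.

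\section{Background} \label{section_background}

\subsection{Mutation of quivers with potential}
All quivers are finite and have no loops, and paths are composed from left to right. A quiver is \emph{2-acyclic} if it has no oriented 2-cycles. In this case we write $m_{ij}$ for the number of arrows $i\to j$ minus the number of arrows $j\to i$. The mutated quiver $\mu_kQ$ is obtained by replacing $m_{ij}$ with $m_{ij}+m_{ik}m_{kj}$ whenever $i\to k\to j$, and then reversing the arrows at $k$.

A \emph{quiver with potential}, or QP, is a pair $(Q,W)$, where $W$ is a possibly infinite $\bK$-linear combination of oriented cycles, considered up to rotation. A \emph{right-equivalence} is an isomorphism of complete path algebras which fixes the vertices and identifies the potentials. By \cite[4.6]{DWZ1} every QP is right-equivalent to the direct sum of a \emph{trivial} QP, whose potential is a perfect pairing between opposite arrows, and a \emph{reduced} QP, whose potential has no quadratic terms. Both summands are unique up to right-equivalence. The number of arrows $i\to j$ in the trivial summand is the rank of the pairing between arrows $i\to j$ and arrows $j\to i$ given by the quadratic part of $W$.

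Let $k$ be a vertex which does not lie on a 2-cycle. The \emph{premutation} $\widetilde\mu_k(Q,W)$ has a new arrow $[\alpha\beta]$ for each path $\alpha\beta$ through $k$, and each arrow $\alpha$ at $k$ is replaced by an opposite arrow $\alpha^*$. Its potential is $[W]+\sum[\alpha\beta]\beta^*\alpha^*$, where $[W]$ is obtained by writing $[\alpha\beta]$ for each path $\alpha\beta$ through $k$. The \emph{mutation} $\mu_k(Q,W)$ is the reduced summand of the premutation. A 2-acyclic QP is \emph{non-degenerate} if all its iterated mutations are 2-acyclic, and \emph{degenerate} otherwise. Mutation commutes with extension of the base field, so these properties are unaffected by such an extension.

\begin{theorem}[{\cite[5.2, 5.7, 7.1, 8.2]{DWZ1}}] \label{theorem.dwz} \mbox{}
\begin{enumerate}
\item Premutation and mutation are well defined on right-equivalence classes, and $\mu_k$ is an involution on the classes of reduced QPs.
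\item If $(Q,W)$ and $\mu_k(Q,W)$ are 2-acyclic, then the quiver of the latter is $\mu_kQ$.
\item If $Q$ has no oriented cycles, then $(Q,0)$ is non-degenerate.
\end{enumerate}
\end{theorem}

\subsection{Restriction and commuting mutations}
The \emph{restriction} of a QP to a set $J$ of vertices is obtained by deleting the other vertices, together with all arrows and all terms of the potential which meet them. We need two standard observations; for the first see \cite{L}.

\begin{lemma} \label{lemma.standard}
Let $(Q,W)$ be 2-acyclic.
\begin{enumerate}
\item Restriction to $J$ commutes with mutation at any $k\in J$.
\item If there are no arrows between two distinct vertices $p$ and $p'$, then $\mu_{p'}\mu_p(Q,W)$ and $\mu_p\mu_{p'}(Q,W)$ are both right-equivalent to the reduced summand of $\widetilde\mu_{p'}\widetilde\mu_p(Q,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Restriction is the quotient by the closed ideal generated by the vertices outside $J$. It therefore respects right-equivalences. It also preserves trivial QPs, reduced QPs and direct sums, and it commutes with $\widetilde\mu_k$.

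(b) The premutation at $p$ does not change the arrows at $p'$. So its trivial summand has no arrows at $p'$, and splits off unchanged after premutation at $p'$. Finally $\widetilde\mu_{p'}\widetilde\mu_p=\widetilde\mu_p\widetilde\mu_{p'}$ by definition.
\end{proof}

\subsection{Algebras of global dimension two}
Let $A$ be an algebra of global dimension at most two which is \emph{triangular}, that is, given by an acyclic quiver with relations. Choose a minimal set of relations. For each relation $\rho$ from $i$ to $j$ add an arrow $x_\rho\colon j\to i$, and put $W=\sum_\rho\rho x_\rho$. This is the QP \emph{associated with} $A$ (see \cite[\S6]{K}). The cyclic derivatives of $W$ are defining relations for the tensor algebra of $\Ext^2_A(DA,A)$ over $A$. If $A$ is tilted, this is the corresponding cluster-tilted algebra.

\section{Quartic potentials and reflections} \label{section_reflections}

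In this section we introduce our family of potentials, and compute the mutations which preserve it.

\begin{construction} \label{construction.potential}
Let $n\geq3$. The quiver $Q_n$ has vertex set $\bZ/2n$. For a vertex $a$ we write
\[ a'=a+n \qquad\text{and}\qquad I_a=\{a+1,\ldots,a+n-1\}. \]
For each $b\in I_a$ there are six arrows $x^s_{ab}\colon a\to b$, where $1\leq s\leq6$. Thus any two distinct vertices are adjacent, except for the pairs $\{a,a'\}$.

Choose a scalar $\gamma^s_{ab}\in\bK^\times$ for each arrow, and put
\[ \omega_a=\sum_{b\in I_a}\sum_s\gamma^s_{ab}\,x^s_{ab}x^s_{ba'}, \qquad
\Delta=\sum_{a\to b\to c\to a}\ \sum_s x^s_{ab}x^s_{bc}x^s_{ca}. \]
In $\Delta$ each cyclically oriented triple of vertices is counted once. For $\lambda\in(\bK^\times)^n$ we define
\[ W_\lambda=\Delta+\sum_{i=1}^n\lambda_i^{-1}\omega_i\omega_{i'}. \]

The coefficients $\gamma$ determine numbers $c_{aa}=2$ and
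\[ c_{ba}=-\sum_s\frac{\gamma^s_{ba'}\gamma^s_{b'a}}{\gamma^s_{ab}\gamma^s_{a'b'}} \qquad\text{for } b\in I_a. \]
This expression does not change if $(a,b)$ is replaced by $(a',b')$. Reading the indices of $c$ and $\lambda$ modulo $n$, we obtain an $n\times n$ matrix $C=(c_{ji})$, and involutions $s_1,\ldots,s_n$ of $\bK^n$ given by
\[ (s_i\lambda)_j=\lambda_j-c_{ji}\lambda_i. \]
\end{construction}

The formula for the \emph{reflections} $s_i$ makes sense for any matrix $C$ with diagonal entries $2$. The next lemma is the reason for using six parallel arrows.

\begin{lemma} \label{lemma.anymatrix}
Every $n\times n$ matrix $C$ with non-zero entries and with $c_{ii}=2$ for all $i$ arises from some choice of $\gamma$.
\end{lemma}

\begin{proof}
For $1\leq i<j\leq n$ put $y=-c_{ji}/3$ and $z=-c_{ij}/3$, and let
\[ (\gamma^1_{ji'},\ldots,\gamma^6_{ji'})=\Bigl(2y,\ 2y,\ -y,\ \frac1{2z},\ \frac1{2z},\ -\frac1z\Bigr). \]
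Let all other coefficients be $1$. The six numbers have sum $-c_{ji}$, and their inverses have sum $-c_{ij}$, as required.
\end{proof}

\begin{proposition} \label{prop.reflection}
Let $\lambda\in(\bK^\times)^n$, let $p$ be a vertex of $Q_n$, and put $\nu=s_p\lambda$.
\begin{enumerate}
\item If $\nu$ has a zero coordinate, then $\mu_{p'}\mu_p(Q_n,W_\lambda)$ has a 2-cycle.
\item Otherwise $\mu_{p'}\mu_p(Q_n,W_\lambda)$ is right-equivalent to $(Q_n,W_\nu)$, after interchanging the names of $p$ and $p'$.
\item The QP $\mu_{p'}\mu_p(Q_n,\Delta)$ has a 2-cycle.
\end{enumerate}
\end{proposition}

\begin{proof}
Throughout the proof $e=(b,s)$ and $f=(c,t)$ run over $I_p\times\{1,\ldots,6\}$. We rename and rescale the arrows at $p$ and $p'$ by
\[ \alpha_e=x^s_{pb},\qquad \beta_e=\gamma^s_{pb}x^s_{bp'},\qquad
\alpha'_e=x^s_{p'b'},\qquad \beta'_e=\gamma^s_{p'b'}x^s_{b'p}. \]
The paths of length two through $p'$ and through $p$ are then
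\[ X_{ef}=\beta_e\alpha'_f\colon b\to c' \qquad\text{and}\qquad Y_{fe}=\beta'_f\alpha_e\colon c'\to b, \]
and $\omega_p\omega_{p'}=\sum X_{ef}Y_{fe}$ up to rotation. Put $g_e=\gamma^s_{bp'}/\gamma^s_{pb}$ and $g'_e=\gamma^s_{b'p}/\gamma^s_{p'b'}$. For $b\in I_p$ we have $\sum_s g_eg'_e=-c_{bp}$, and
\[ \omega_b=u_b+X_b,\quad \omega_{b'}=u_{b'}+Y_b, \qquad\text{where }
X_b=\sum_sg_eX_{ee},\quad Y_b=\sum_sg'_eY_{ee}, \]
and where $u_b$ and $u_{b'}$ avoid $p$ and $p'$.

Order $I_p$ by $p+1<\cdots<p+n-1$. There are arrows $b\to c'$ only if $c<b$, and arrows $c'\to b$ only if $b<c$. So the terms of $\Delta$ which meet $p$ or $p'$ add up to $\sum(V_{ef}Y_{fe}+X_{ef}V'_{fe})$, where $V_{ef}$ and $V'_{fe}$ are scalar multiples of arrows, and
\begin{equation} \label{eq.V}
V_{ef}=0 \text{ unless } c<b, \qquad V'_{fe}=0 \text{ unless } b<c.
\end{equation}
With $\Delta_0$ denoting the rest of $\Delta$, we get
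\begin{equation} \label{eq.W}
\begin{split}
W_\lambda=\Delta_0&+\sum_{e,f}\bigl(\lambda_p^{-1}X_{ef}Y_{fe}+V_{ef}Y_{fe}+X_{ef}V'_{fe}\bigr)\\
&+\sum_{b\in I_p}\lambda_b^{-1}(u_b+X_b)(u_{b'}+Y_b).
\end{split}
\end{equation}

By Lemma~\ref{lemma.standard}(b) we have to reduce the double premutation. In it the $X_{ef}$ and $Y_{fe}$ are arrows, and the potential is (\ref{eq.W}) plus
\[ \sum_{e,f}(\widehat X_{ef}Y_{fe}+X_{ef}\widehat Y_{fe}), \qquad\text{where }
\widehat X_{ef}=\alpha_e^*(\beta'_f)^*,\quad \widehat Y_{fe}=(\alpha'_f)^*\beta_e^*. \]
We apply the right-equivalence
\[ X_{ef}\mapsto X_{ef}-\lambda_p(V_{ef}+\widehat X_{ef}), \qquad
Y_{fe}\mapsto Y_{fe}-\lambda_p(V'_{fe}+\widehat Y_{fe}). \]
By (\ref{eq.V}) we have $V_{ee}=V'_{ee}=0$ and $V_{ef}V'_{fe}=0$. So the potential becomes
\begin{equation} \label{eq.middle}
\begin{split}
\Delta_0&-\lambda_p\sum_{e,f}\bigl(\widehat X_{ef}\widehat Y_{fe}+V_{ef}\widehat Y_{fe}+\widehat X_{ef}V'_{fe}\bigr)\\
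&+\lambda_p^{-1}\sum_{e,f}X_{ef}Y_{fe}+\sum_{b\in I_p}\lambda_b^{-1}(A_b+X_b)(B_b+Y_b),
\end{split}
\end{equation}
where $A_b=u_b-\lambda_p\sum_sg_e\widehat X_{ee}$ and $B_b=u_{b'}-\lambda_p\sum_sg'_e\widehat Y_{ee}$. Its quadratic part is
\[ q=\lambda_p^{-1}\sum_{e,f}X_{ef}Y_{fe}+\sum_{b\in I_p}\lambda_b^{-1}X_bY_b. \]
There are 36 arrows in each direction between $b$ and $b'$. On them the matrix of $\lambda_pq$ is the identity plus a matrix of rank one, and its determinant is $1-\lambda_p\lambda_b^{-1}c_{bp}=\nu_b/\lambda_b$. If $\nu_b=0$, then arrows in both directions survive in the reduced summand. Since $\nu_p=-\lambda_p\neq0$, this proves (a). For the potential $\Delta$ the double premutation has no quadratic terms at all between $b$ and $b'$, which proves (c).

Now assume that all $\nu_b$ are non-zero. Then $q$ is a perfect pairing between the arrows $X$ and $Y$. We apply the right-equivalence
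\[ X_{ee}\mapsto X_{ee}-\frac{\lambda_p}{\nu_b}g'_eA_b, \qquad
Y_{ee}\mapsto Y_{ee}-\frac{\lambda_p}{\nu_b}g_eB_b. \]
It sends $A_b+X_b$ to $(\lambda_b/\nu_b)A_b+X_b$, and $B_b+Y_b$ to $(\lambda_b/\nu_b)B_b+Y_b$. In the second line of (\ref{eq.middle}) the terms $A_bY_b$ and $X_bB_b$ cancel, and the coefficient of $A_bB_b$ becomes $(\lambda_b-c_{bp}\lambda_p)/\nu_b^2$. So this line turns into $q+\sum_b\nu_b^{-1}A_bB_b$, and $q$ splits off as the trivial summand.

Finally we interchange the names of $p$ and $p'$, and rename
\[ \beta_e^*,\quad -\lambda_p\alpha_e^*,\quad (\beta'_e)^*,\quad -\lambda_p(\alpha'_e)^*
\qquad\text{as}\qquad \alpha_e,\quad\beta_e,\quad\alpha'_e,\quad\beta'_e. \]
Then $-\lambda_p\widehat X_{ef}$ and $-\lambda_p\widehat Y_{fe}$ become the paths $X_{ef}$ and $Y_{fe}$. The reduced potential is (\ref{eq.W}) with $\nu$ in place of $\lambda$. This proves (b).
\end{proof}

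\begin{example} \label{example.six}
The quiver $Q_3$ is shown below, with each arrow standing for six parallel ones.
\[ \begin{tikzpicture}[>=stealth]
\foreach \a in {1,...,6}
 \node (v\a) at ({150-60*\a}:1.3) {$\a$};
\foreach \a/\b in {1/2,2/3,3/4,4/5,5/6,6/1,1/3,2/4,3/5,4/6,5/1,6/2}
 \draw [->] (v\a) -- (v\b);
\end{tikzpicture} \]
Let all coefficients $\gamma$ be $1$, so that $c_{ij}=-6$ for $i\neq j$. For $\lambda=(1,-6,1)$ we have $s_1\lambda=(-1,0,7)$. Thus mutating $W_\lambda$ at $1$ and $4$ produces a 2-cycle between $2$ and $5$.
\end{example}

Next we check that all our potentials come from algebras of global dimension two.

\begin{proposition} \label{prop.gldim}
For each $\lambda\in(\bK^\times)^n$, the QP $(Q_n,W_\lambda)$ is associated with a triangular algebra of global dimension two.
\end{proposition}

\begin{proof}
Number the vertices $1,\ldots,2n$. The arrows from a larger to a smaller number are the $x^s_{j'i}$ with $1\leq i<j\leq n$. Each term of $W_\lambda$ winds once around $\bZ/2n$, and so contains exactly one of them. Hence $W_\lambda=\sum\rho^s_{ij}x^s_{j'i}$, where
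\[ \rho^s_{ij}=\lambda_i^{-1}\gamma^s_{i'j'}\,\omega_ix^s_{i'j'}+\lambda_j^{-1}\gamma^s_{j'i}\,x^s_{ij}\omega_j+\sum_{j<b<i'}x^s_{ib}x^s_{bj'}. \]
Let $A$ be given by the remaining arrows and the relations $\rho^s_{ij}$. We have to show that these relations are minimal, and that $A$ has global dimension two.

For $1\leq i\leq n$ add an arrow $z_i\colon i\to i'$ and the relation $\omega_i-z_i$, and write $z_i$ for $\omega_i$ in the relations $\rho$. Order paths first by length and then lexicographically from the left, with $z_i>x^1_{i,i+1}$ being the two largest arrows starting at $i$. The leading paths of the relations are $x^1_{i,i+1}x^1_{i+1,i'}$ and $z_ix^s_{i'j'}$. They are distinct, and as $n\geq3$ none of them ends with the first arrow of another. So the resolutions of the simple modules in \cite{AG} have three terms, indexed by vertices, arrows and relations. Cancelling each $z_i$ against $\omega_i-z_i$ leaves minimal resolutions whose last terms are indexed by the $\rho^s_{ij}$.
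\end{proof}

\section{Forks and non-degeneracy} \label{section_forks}

In this section we show that Proposition~\ref{prop.reflection} accounts for every way in which $W_\lambda$ can be degenerate. The idea is to reduce all other mutations to quivers with three vertices.

\begin{definition}
A QP with at least three vertices is \emph{locally non-degenerate} if its restriction to any three vertices is non-degenerate.
\end{definition}

\begin{lemma} \label{lemma.local}
If $(Q,W)$ is locally non-degenerate, then $\mu_k(Q,W)$ is 2-acyclic with quiver $\mu_kQ$. Its restriction to any three vertices including $k$ is non-degenerate.
\end{lemma}

\begin{proof}
The second claim follows from Lemma~\ref{lemma.standard}(a). It implies the first, by Theorem~\ref{theorem.dwz}(b), since any two vertices lie in a triple containing $k$.
\end{proof}

\begin{lemma} \label{lemma.triangle}
The QP $(Q_n,W_\lambda)$ is locally non-degenerate.
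\end{lemma}

\begin{proof}
Consider three vertices. By Theorem~\ref{theorem.dwz}(c) we may assume that they form an oriented triangle. Then they contain no pair $\{a,a'\}$, and the restricted potential is $\sum_sx^s_{ab}x^s_{bc}x^s_{ca}$. It is defined over $\bQ$, so we may prove its non-degeneracy over $\mathbb{R}$.

A cubic potential on an oriented triangle is a tensor $w\in A_1\otimes A_2\otimes A_3$, where the $A_i$ are the arrow spaces. Suppose these carry inner products. Call $w$ \emph{balanced} if, for each $i$, contracting $w\otimes w$ over the two other factors gives a non-zero scalar operator on $A_i$. Our potential is balanced. So it suffices to show that every mutation of a balanced potential is either acyclic or again a balanced potential on an oriented triangle. We will see that the mutation is the castling transform of \cite{SK}.

We mutate at the vertex between $A_1$ and $A_2$. After rescaling we have $w=\sum_{k\leq d}z_k\otimes y_k$, where the $y_k$ form an orthonormal basis of $A_3$ and the $z_k$ are orthonormal in $A_1\otimes A_2$. Extend the latter to an orthonormal basis $z_1,\ldots,z_N$, with dual basis $z_k^*$ in $A_2^*\otimes A_1^*$. The premutation has potential
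\[ \sum_{k\leq d}[z_k]y_k+\sum_{k\leq N}[z_k]z_k^*. \]
The substitution $y_k\mapsto y_k-z_k^*$ splits off the first sum as the trivial summand. If $d=N$, the remaining quiver is acyclic. Otherwise it is an oriented triangle with potential $\sum_{k>d}[z_k]z_k^*$, which satisfies the required condition in the first factor. Regard the $z_k$ as matrices. The sums $\sum z_kz_k^{\mathsf T}$ and $\sum z_k^{\mathsf T}z_k$ are scalar when taken over $k\leq d$, since $w$ is balanced. They are also scalar when taken over the whole orthonormal basis. Hence they are scalar, with positive trace, when taken over $k>d$. This is the condition in the other two factors.
\end{proof}

Two distinct vertices $p$ and $p'$ of a 2-acyclic quiver are \emph{twins} if $m_{pj}=m_{p'j}$ for all $j$, and \emph{antitwins} if $m_{pj}=-m_{p'j}$ for all $j$. In both cases $m_{pp'}=0$. The following definition and lemma adapt the forks of \cite{W} and their variants in \cite{E}.

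\begin{definition} \label{definition.fork}
A \emph{fork} is a 2-acyclic quiver $Q$ together with a set $R$ of vertices, such that:
\begin{enumerate}
\item every oriented cycle meets $R$;
\item $m_{ji}>\max(m_{ir},m_{rj})$ whenever $r\in R$ and $i\to r\to j$;
\item $|m_{ij}|\geq2$ for all $i\neq j$, apart from at most one \emph{exceptional pair} $\{p,p'\}$.
\end{enumerate}
We further require it to be of one of the following types.
\begin{itemize}
\item[(A)] $R=\{r\}$, and the exceptional pair, if any, consists of twins different from $r$.
\item[(B)] The exceptional vertices are antitwins, and $R=\{p\}$.
\item[(C)] The exceptional vertices are twins, and $R=\{p,p'\}$.
\end{itemize}
\end{definition}

\begin{lemma} \label{lemma.fork}
Let $(Q,R)$ be a fork and $k\notin R$. Then $(\mu_kQ,R')$ is a fork, where
\begin{enumerate}
\item $R'=\{k\}$ and the new type is {\rm(A)}, if $k$ is not exceptional;
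\item $R'=\{k\}$ and the new type is {\rm(B)}, if $k$ is exceptional and the old type is {\rm(A)};
\item $R'=\{p,p'\}$ and the new type is {\rm(C)}, if $k=p'$ and the old type is {\rm(B)}.
\end{enumerate}
Moreover $(\mu_aQ_n,\{a,a'\})$ is a fork of type {\rm(C)} for every vertex $a$ of $Q_n$.
\end{lemma}

\begin{proof}
Let $\In$ and $\Out$ be the sets of vertices of $Q$ with arrows to $k$ and from $k$, respectively. We claim that both span acyclic subquivers. An oriented cycle in $\In$ would contain a path $i\to r\to j$ with $r\in R$. Then $i\to r\to k$ forces $k\to i$, contradicting $i\in\In$. The argument for $\Out$ is dual.

Next we claim that
\begin{equation} \label{eq.ascent}
m_{ij}+m_{ik}m_{kj}>\max(m_{ik},m_{kj}) \qquad\text{for } i\in\In,\ j\in\Out.
\end{equation}
This is clear if $m_{ij}\geq0$. Otherwise $i\to k\to j\to i$ is a cycle, so $i$ or $j$ lies in $R$. If $i\in R$, then $m_{kj}>\max(m_{ji},m_{ik})$, and the left hand side exceeds $-m_{kj}+2m_{kj}$. The case $j\in R$ is dual.

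Thus in $\mu_kQ$ the subquivers on $\In$ and on $\Out$ are unchanged, there are at least two arrows from each vertex of $\In$ to each vertex of $\Out$, and Definition~\ref{definition.fork}(b) holds at $k$. In particular $\In\cup\Out$ spans an acyclic subquiver.

In case (a) this subquiver contains all vertices except $k$. Twins remain twins, while antitwins lie on different sides and become adjacent. In case (b) the twin of $k$ becomes its antitwin. It receives arrows from $\In$ and sends arrows to $\Out$, so every cycle still passes through $k$. In case (c) the vertices $p$ and $p'$ become twins, so Definition~\ref{definition.fork}(b) holds at both, and all other vertices lie in $\In\cup\Out$.

Finally, in $Q_n$ the vertices $a$ and $a'$ are antitwins, the sets $\In=I_{a'}$ and $\Out=I_a$ span acyclic subquivers, and (\ref{eq.ascent}) holds since $36-6>6$. So the argument for (c) applies.
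\end{proof}

\begin{definition}
A vector $\lambda\in\bK^n$ is \emph{regular} with respect to $C$ if no vector in its orbit under the group $\langle s_1,\ldots,s_n\rangle$ has a zero coordinate.
\end{definition}

Regularity is unchanged if $\lambda$ is multiplied by a non-zero scalar. We can now complete the first step.

\begin{theorem} \label{theorem.criterion}
Let $\lambda\in(\bK^\times)^n$. Then $(Q_n,W_\lambda)$ is non-degenerate if and only if $\lambda$ is regular.
\end{theorem}

\begin{proof}
If $\lambda$ is not regular, take a shortest word in the $s_i$ which produces a zero coordinate. By Proposition~\ref{prop.reflection} the corresponding sequence of mutations produces a 2-cycle.

Assume that $\lambda$ is regular. We consider QPs up to right-equivalence and renaming of vertices. Let $\cS_0$ consist of the $(Q_n,W_\nu)$ with $\nu$ in the orbit of $\lambda$. For $l\geq1$ we define sets $\cS_l$ of QPs equipped with a set $R$ of vertices. The set $\cS_1$ consists of the $\mu_aY$ with $Y\in\cS_0$ and $a$ arbitrary, with $R=\{a,a'\}$. For $l\geq2$ the set $\cS_l$ consists of the $\mu_kY$ with $(Y,R)\in\cS_{l-1}$ and $k\notin R$, equipped with the set $R'$ of Lemma~\ref{lemma.fork}. We show by induction that for $l\geq 1$ and $(X,R)\in\cS_l$:
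\begin{itemize}
\item[(i)] the quiver of $X$, together with $R$, is a fork;
\item[(ii)] $\mu_rX$ belongs to $\cS_{l-1}$ for each $r\in R$;
\item[(iii)] $X$ is locally non-degenerate.
\end{itemize}
The members of $\cS_{l-1}$ are locally non-degenerate, by induction or by Lemma~\ref{lemma.triangle}. So (i) follows from Lemmas~\ref{lemma.local} and \ref{lemma.fork}.

Write $X=\mu_kY$ as in the definition of $\cS_l$. Then $\mu_kX=Y$, so for (ii) only the second vertex of $R$ in type (C) has to be considered. If $l=1$ we use Proposition~\ref{prop.reflection}(b). If $l>1$, then $k=p'$ and $Y$ has type (B). Hence $l\geq3$ and $Y=\mu_pZ$, where $Z\in\cS_{l-2}$ has type (A) and exceptional pair $\{p,p'\}$. By Lemma~\ref{lemma.standard}(b) we obtain $\mu_pX=\mu_{p'}Z\in\cS_{l-1}$.

For (iii), take three vertices. If they avoid $R$, they span an acyclic quiver. If they include some $r\in R$, we apply Lemma~\ref{lemma.local} to $X=\mu_r(\mu_rX)$, using (ii). This completes the induction.

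By (ii) the union of the $\cS_l$ is closed under all mutations, and by (i) its members are 2-acyclic.
\end{proof}

\begin{example}
In Example~\ref{example.six} the matrix $C$ is a generalized Cartan matrix. So the degenerate potentials $W_\lambda$ are those with $\lambda$ on the hyperplane of a real root. In particular $W_\lambda$ is non-degenerate if all $\lambda_i$ are positive rational numbers.
\end{example}

\section{Linear groups and reflections} \label{section_groups}

In this section we choose the matrix $C$ so that the reflections simulate a given linear group. Let $F$ be a field of characteristic zero with a non-trivial absolute value, archimedean or not. On finite dimensional $F$-vector spaces we use the maximum norm with respect to a basis.

We fix such a space $U$, a group $H=\langle h_1,\ldots,h_r\rangle\subseteq\GL(U)$ with $r\geq1$, and a non-empty $H$-stable subset $\cU\subseteq U\setminus\{0\}$.

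\begin{definition}
A linear form $f\in U^*$ is \emph{definite} if there is $\varepsilon>0$ such that $|f(u)|\geq\varepsilon\|u\|$ for all $u\in\cU$.
\end{definition}

If $\varphi$ is definite, then so is $\varphi\circ h$ for $h\in H$. Moreover, for any $f\in U^*$, the form $f+c\varphi$ is definite once $|c|$ is large enough.

\begin{proposition} \label{prop.simulation}
Let $\psi\in U^*$ be definite. There are $n\geq3$, an $n\times n$ matrix $C$ over $F$ with non-zero entries and diagonal entries $2$, and a linear map $L\colon U\to F^n$, such that:
\begin{enumerate}
\item for each $h\in H$ there is a word $\sigma$ in $s_1,\ldots,s_n$ with $\sigma\circ L=L\circ h$;
\item the first coordinate of $L$ is $\psi$;
\item $L(u)$ is regular for all $u\in\cU$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $\psi$ to a basis of $U^*$, and add large multiples of $\psi$ to the other basis elements. This gives a basis $\psi_1=\psi,\psi_2,\ldots,\psi_D$ of definite forms.

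\emph{Step 1: The graph.} A \emph{block} is an oriented path of $2D$ edges, labelled
\[ \psi_1,\ldots,\psi_D,\psi_D,\ldots,\psi_1. \]
Consider the graph consisting of $r$ oriented cycles with one common vertex $o$. Starting at $o$, each cycle consists of two blocks followed by one further edge, labelled $\psi_1$. We write $\varphi_e$ for the label of an edge $e$. We put $\tau_e=h_j$ if $e$ is the last edge of the $j$-th cycle, and $\tau_e=1$ otherwise. Number the edges $1,\ldots,n$, so that edge $1$ starts at $o$.

A \emph{section} consists of a form $f_v\in U^*$ for each vertex $v$ and a \emph{jump} $c_e\in F$ for each edge $e$, such that
\begin{equation} \label{eq.section}
f_{v'}\circ\tau_e=f_v-c_e\varphi_e \qquad\text{for each edge } e\colon v\to v'.
\end{equation}
The sections form a vector space.

Any two forms $f$ and $f'$ at the beginning and the end of a block can be extended over the block, with non-zero jumps and with definite forms at all interior vertices. Indeed, write $f-f'=\sum a_j\psi_j$, and take jumps $b_j$ and $a_j-b_j$ on the first and second edge labelled $\psi_j$, where $b_j\notin\{0,a_j\}$. The form at an interior vertex is $-b_1\psi_1$ plus a form independent of $b_1$. So it is definite for $|b_1|$ large.

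\emph{Step 2: The matrix.} Fix an edge $i$. From each cycle remove the edges and interior vertices of one block which does not contain $i$. What remains is a tree containing $i$. We construct two sections by prescribing them on $i$, extending them edge by edge over the tree, and then filling in the removed blocks by Step~1.

The first section has the form $\varphi_i$ at the beginning of $i$, and jump $2$ on $i$. It is otherwise arbitrary. The second section is zero at both ends of $i$, and has jump $0$ on $i$. When extending it across another edge of the tree, we take a non-zero jump so large that the new form is definite. Thus it has non-zero jumps on all edges other than $i$, and definite forms at all vertices not on $i$.

Let $f^i$ be the first section plus $T$ times the second, where $T\in F$ is the same for all $i$. Let $c_{ie}$ be the jump of $f^i$ on $e$. Then $c_{ii}=2$. There is a constant $M\geq1$ such that for all sufficiently large $|T|$, and all $u\in\cU$,
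\begin{equation} \label{eq.bounds}
\begin{aligned}
M^{-1}|T|\leq|c_{ie}|&\leq M|T| &&\text{for } i\neq e,\\
|f^i_v(u)|&\leq M|T|\,\|u\| &&\text{for all $i$ and $v$},\\
|f^i_v(u)|&\geq M^{-1}|T|\,\|u\| &&\text{if $v$ is not on $i$}.
\end{aligned}
\end{equation}
We fix such a $T$ with $|T|\geq6M^3$, and put $C=(c_{ie})$.

\emph{Step 3: Moving along the graph.} For a vertex $v$ and $u\in U$ put $\Lambda(v,u)=(f^i_v(u))_i\in F^n$. For an edge $e\colon v\to v'$ we have $\Lambda(v,u)_e=\varphi_e(u)$. So (\ref{eq.section}) says that
\begin{equation} \label{eq.move}
s_e\Lambda(v,u)=\Lambda(v',\tau_eu).
\end{equation}
Let $L=\Lambda(o,-)$. Going around the cycles gives (a), and (b) holds because $\varphi_1=\psi$.

Call $\Lambda(v,u)$ a \emph{position at $v$} if $u\in\cU$. A position has no zero coordinates. For the edges not containing $v$ this follows from (\ref{eq.bounds}). For an edge $e$ containing $v$ the coordinate is $\varphi_e(u)$ or $-\varphi_e(\tau_e^{-1}u)$, and $\varphi_e$ is definite.

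\emph{Step 4: Leaving the graph.} Call an index $e$ \emph{large} for a vector $\lambda\neq0$ if $\|\lambda\|\leq3M^2|\lambda_e|$. In this case $|\lambda_i|\leq\frac12|c_{ie}\lambda_e|$ for $i\neq e$, by the choice of $T$. Hence
\[ \frac{|T|}{2M}|\lambda_e|\ \leq\ |(s_e\lambda)_i|\ \leq\ \frac{3M|T|}{2}|\lambda_e| \qquad\text{for } i\neq e, \]
while $(s_e\lambda)_e=-\lambda_e$. So $s_e\lambda$ has no zero coordinates, and every $i\neq e$ is large for $s_e\lambda$.

Now let $u\in\cU$. Take a word in the involutions $s_e$ without two equal consecutive letters, and apply it to $L(u)$ letter by letter. As long as the next edge contains the current vertex, we move from position to position by (\ref{eq.move}). If at some point it does not, then it is large by (\ref{eq.bounds}), and from then on each letter is large for the vector to which it is applied. In neither case does a zero coordinate appear. This proves (c).
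\end{proof}

\section{The decision problem} \label{section_decision}

We now combine the two steps. By a \emph{polynomial family} we mean a finite $\bZ[t]$-linear combination $W(t)$ of cycles in a 2-acyclic quiver.

\begin{theorem} \label{theorem.main}
For a subset $S\subseteq\bZ$ the following are equivalent.
\begin{enumerate}
\item The set $S$ is recursively enumerable.
\item There is a polynomial family such that
\[ S=\{t\in\bZ\mid W(t)\text{ is degenerate}\}. \]
\item There is such a family on some quiver $Q_n$, involving only cycles of length three and four.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (b). For (b)$\Rightarrow$(a), note that the terms of length at most $N$ of a premutation depend only on the terms of length at most $2N$ of the original potential. Modulo paths of length greater than $N$, the reduction in \cite[4.6]{DWZ1} consists of finitely many explicit substitutions. So the quiver obtained from $W(t)$ by a given sequence of mutations can be computed. Running through all integers $t$ and all sequences enumerates $S$.

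Now assume (a). We first pass to a word problem in the standard way (see \cite[IV.2 and IV.7]{LS}). For $t\in\bZ$ let $w_t$ be the commutator of $c$ and $a^{-t}ba^t$. The elements $a^{-t}ba^t$ freely generate a subgroup of the free group on $a$ and $b$. So by Britton's lemma, in the HNN extension
\[ \langle a,b,c\mid w_t=1\text{ for } t\in S\rangle \]
we have $w_t=1$ if and only if $t\in S$. By Higman's embedding theorem this recursively presented group embeds in a finitely presented one. Write the latter as $\Phi/N$, where $\Phi$ is free on a finite set containing $a,b,c$, and $N$ is the normal closure of finitely many relators. Then
\[ w_t\in N \quad\Longleftrightarrow\quad t\in S. \]

The matrices $x=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $y=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a subgroup of $\SL_2(\bZ)$. We embed $\Phi$ in it by sending the generators to distinct matrices $y^{-j}xy^j$. As $a$ is unipotent, the entries of $w_t$ are polynomials in $t$.

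Let $V=M_2(\bQ)\oplus\bQ$ and $U=V\otimes V$, and for $w\in\Phi$ put $u_w=(w,1)\otimes(w,1)$. Following the idea of \cite{M}, let $H\subseteq\GL(U)$ be generated by the tensor squares of the maps
\[ (X,z)\mapsto(gXg^{-1},z) \qquad\text{and}\qquad (X,z)\mapsto(\rho X,z), \]
where $g$ runs over the generators and $\rho$ over the relators. The set
\[ \cU=\{u_w\mid w\in\Phi\setminus N\} \]
is non-empty and $H$-stable. Since $H$ contains the left multiplications by all conjugates of the relators, we have $u_w\in Hu_1$ for all $w\in N$.

Choose $\psi\in U^*$ whose value on $(X,z)\otimes(X,z)$ is the sum of the squares of the entries of $X-z\cdot1$. Then $\psi(u_1)=0$. We use the ordinary absolute value on $\bQ$. An integer matrix $w\neq1$ satisfies $\|w-1\|\geq1$, and hence
\[ \|u_w\|=\max(\|w\|,1)^2\leq4\|w-1\|^2\leq4\psi(u_w). \]
So $\psi$ is definite.

Let $C$ and $L$ be given by Proposition~\ref{prop.simulation}, and put $\lambda(t)=L(u_{w_t})\in\bQ[t]^n$. If $t\notin S$, then $\lambda(t)$ is regular. If $t\in S$, then its orbit contains $L(u_1)$, whose first coordinate is zero. Thus
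\begin{equation} \label{eq.regular}
\lambda(t)\text{ is regular}\quad\Longleftrightarrow\quad t\notin S.
\end{equation}

Choose rational coefficients $\gamma$ giving rise to $C$, by Lemma~\ref{lemma.anymatrix}, and define
\[ W(t)=\Delta+e\sum_{i=1}^n\Bigl(\lambda_i(t)\prod_{j\neq i}\lambda_j(t)^2\Bigr)\omega_i\omega_{i'}, \]
where the positive integer $e$ clears all denominators. Put $d(t)=e\prod_j\lambda_j(t)^2$, and let $t\in\bZ$. If $d(t)=0$, then $t\in S$ by (\ref{eq.regular}), and $W(t)=\Delta$ is degenerate by Proposition~\ref{prop.reflection}(c). Otherwise $W(t)=W_{\lambda(t)/d(t)}$. By Theorem~\ref{theorem.criterion} and (\ref{eq.regular}) this is degenerate if and only if $t\in S$.
\end{proof}

\begin{corollary} \label{corollary.undecidable}
There is a quiver $Q$ with the following properties.
\begin{enumerate}
\item No algorithm decides whether a potential on $Q$, of degree at most four and with integer coefficients, is non-degenerate. This remains true if the input is restricted to potentials associated with triangular algebras of global dimension two.
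\item For the degenerate potentials among these, the number of mutations needed to produce a 2-cycle is not bounded by any computable function of the coefficients.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply the construction above to a recursively enumerable set $S$ which is not recursive. If $d(t)=0$, then $t\in S$. Otherwise $W(t)$ is associated with a triangular algebra of global dimension two, by Proposition~\ref{prop.gldim}. So an algorithm as in (a) would decide membership in $S$. A bound as in (b) would give such an algorithm.
\end{proof}

\begin{remark}
The complement of this set $S$ is not recursively enumerable. Hence any sufficient condition for non-degeneracy which can be certified by a finite computation misses infinitely many non-degenerate members of the family $W(t)$.
\end{remark}

\section{Algebraic and transcendental parameters} \label{section_transcendental}

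In this section we show that the countably many conditions for non-degeneracy can exclude all algebraic points of a family. So a non-degenerate potential over $\bQ(t)$ need not have any non-degenerate specialization over $\overline{\bQ}$.

\begin{theorem} \label{theorem.transcendental}
There is a polynomial family $W(t)$ of degree four such that, for $\alpha\in\bK$, the potential $W(\alpha)$ is non-degenerate if and only if $\alpha$ is transcendental over $\bQ$.
\end{theorem}

\begin{proof}
Let $F=\bQ(t)$, with the $(t-1)$-adic absolute value. Let $U=F^4$, and let $\cU$ consist of the vectors
\[ u(f,g)=(1,f,f^2,g) \qquad\text{with } f\in\bZ,\ g\in\bZ[t,t^{-1}]. \]
They all have norm $1$. The substitutions $f\mapsto f+1$, $g\mapsto g+1$ and $g\mapsto tg$ are induced by linear automorphisms of $U$. These generate a group $H$ which acts transitively on $\cU$. Let $\psi$ be the linear form with
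\[ \psi(u(f,g))=(2f+1)(3f+1)+(t-1)g. \]
This has absolute value $1$, since $(2f+1)(3f+1)$ is a non-zero integer. So $\psi$ is definite.

Let $C$ and $L$ be given by Proposition~\ref{prop.simulation}, and choose coefficients $\gamma$ in $F^\times$ by Lemma~\ref{lemma.anymatrix}. The vector $\lambda=L(u(0,0))$ is regular. Choose a non-zero $d\in\bZ[t]$ which vanishes at $1$ and at all zeros and poles of the $\gamma^s_{ab}$ and the $\lambda_i$, and such that $d\sum_i\lambda_i^{-1}\omega_i\omega_{i'}$ has coefficients in $\bZ[t]$. Put
\[ W(t)=W_{\lambda/d^2}=\Delta+d^2\sum_{i=1}^n\lambda_i^{-1}\omega_i\omega_{i'}. \]
By Theorem~\ref{theorem.criterion} this is non-degenerate over $F$. If $\alpha$ is transcendental, then $W(\alpha)$ is obtained from it by a field extension, and so is non-degenerate.

Let $\alpha$ be algebraic. If $d(\alpha)=0$, then $W(\alpha)=\Delta$ is degenerate. Otherwise $\alpha\neq1$, so $\alpha$ is a root of some $P\in\bZ[t]$ with $P(1)\neq0$. Write $P(1)=2^km$ with $m$ odd. By the Chinese remainder theorem there is $f\in\bZ$ such that $2^k$ divides $3f+1$ and $m$ divides $2f+1$. Then $(2f+1)(3f+1)=eP(1)$ for some $e\in\bZ$. For $g=e\,(P(t)-P(1))/(t-1)\in\bZ[t]$ we obtain
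\[ \psi(u(f,g))=eP(t). \]
By Proposition~\ref{prop.simulation}(a) and (b), there is a word $\sigma$ in the reflections such that $\sigma\lambda$ has first coordinate $eP(t)$. All $\gamma^s_{ab}$ and $\lambda_i$ are defined and non-zero at $\alpha$, so we may evaluate this identity there. It shows that $\lambda(\alpha)$ is not regular with respect to $C(\alpha)$. Hence $W(\alpha)$ is degenerate, by Theorem~\ref{theorem.criterion}.
\end{proof}

\begin{remark}
Two related questions are not answered here. First, Theorem~\ref{theorem.transcendental} concerns a family of potentials, and does not give a quiver without any non-degenerate potential over $\overline{\bQ}$. Second, our Jacobian algebras are infinite dimensional, as one sees by restricting to an oriented triangle. So we do not know whether non-degeneracy is decidable for potentials with finite dimensional Jacobian algebra.
\end{remark}

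\end{document}
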